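# A short proof of the combinatorial formula for open gravitational descendents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tessler expressed the descendent integrals on moduli spaces of Riemann surfaces with boundary as sums over nodal ribbon graphs. We give a short proof of his formula in all genera. Each boundary node is replaced by a zigzag in the perimeter of a face. The boundary terms in Stokes' theorem then cancel or vanish, and the Catalan weights appear as volumes of polytopes. The sum over spin structures is computed by induction on the number of edges.

## 1. Introduction

Open descendent integrals were defined by Pandharipande, Solomon and Tessler in genus 0 [PST], and by Solomon and Tessler in all genera (see [T, §2]). Tessler [T, Theorem 1.5] proved an analogue for them of Kontsevich's graph formula [K]. It is the geometric input to the proof of the open KdV conjecture [BT].

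To my knowledge, Tessler's is the only known proof. The refinement in [ABT] uses the same argument, and Safnuk's graph formula [Sa] concerns differently defined integrals. Besides Strebel differentials, Tessler's proof uses:

- a new explicit angular form on sphere bundles;
- an iterated integration by parts over decorated nodal graphs, controlled by convolution identities;
- a description of spin structures by Kasteleyn orientations, followed by an Arf invariant count.

**What is new.** We prove the same theorem without these three tools.

1. To each nodal graph we attach a polytope of polygons whose sides may run backwards. Kontsevich's connection makes sense for such polygons. One application of Stokes' theorem then gives the formula (§6).
2. Kontsevich's volume form and the signed count of spin structures obey the same recursion under edge contraction. This gives the powers of 2 and the parity condition, without listing any spin structures (§4).

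From [T] we take the definition of the integrals, and the ideas of doubling Strebel's decomposition and contracting bridges. As in [T, Remark 1.6], the existence of the moduli orbifold and of nowhere vanishing boundary conditions belongs to that definition. So does the orientation, but we also prove its existence in the appendix. No result of [T, §§3–6] is used. Like Tessler's proof, ours shows that the integrals do not depend on the choice of boundary condition.

## 2. Definitions and statement

### Graded surfaces

The genus $g$ of a connected surface with boundary is the genus of its double. If it has $b$ boundary circles, then $b\equiv g+1 \pmod 2$.

A *spin structure* is a double cover of the unit tangent bundle that is connected on each fibre. A *lifting* is a lift of the positive unit tangent field of the boundary, continuous except for finitely many jumps. A *grading* of a smooth marked surface is a spin structure with a lifting that jumps exactly at the boundary marked points.

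A surface has finitely many gradings up to isomorphism, and a grading has no nontrivial automorphism over the identity. The circles with an even number of jumps are those with the non-bounding spin structure, so their number is even. Hence $g+k$ is odd for a connected graded surface with $k$ boundary marked points.

Let $g+k$ be odd and $2g-2+k+2l>0$. Let $\overline{\mathcal M}=\overline{\mathcal M}_{g,k,l}$ be the moduli space of stable graded surfaces with $k$ boundary points and interior points $z_1,\dots,z_l$. It is a compact orbifold with corners, of dimension
$$2n=3g-3+k+2l.$$
Its boundary consists of the surfaces with a boundary node or a contracted boundary circle.

Call interior half-nodes and contracted circles *punctures*. The normalization of a stable graded surface has a spin structure off the punctures, and a lifting. These vary continuously away from the nodes and contracted circles. The lifting jumps at the boundary marked points and at exactly one half of each boundary node. That half is *legal* and the other is *illegal*.

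Punctures may carry further data, which we never use. A surface without punctures has no further data. Its *base* is its normalization with the illegal half-nodes forgotten, which is a smooth graded surface.

**Lemma 1.** *Pinch an arc in a smooth surface to a boundary node. Gradings of the surface correspond bijectively to pairs consisting of a choice of illegal half-node and a grading of the resulting base.*

*Proof.* Near the arc the surface is a horizontal strip. Let $\sigma,\tau$ be the liftings along its lower and upper edges, and let $R$ be the lift of rotation by $\pi$. After cutting, there is no jump at the end of the left half iff $\tau=R\sigma$, and none at the end of the right half iff $\sigma=R\tau$. Exactly one of these holds, since $R^2$ is the deck transformation.

Conversely, exactly one gluing of the spin structures along the arc matches the lower liftings. By the same computation, it matches the upper ones iff exactly one end has a jump. ∎

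The moduli spaces are oriented by the following rules. Labels play no role, and disconnected surfaces get the product orientation.

- **(O1)** The zero-dimensional spaces $\overline{\mathcal M}_{0,3,0}$ and $\overline{\mathcal M}_{0,1,1}$ are positive.
- **(O2)** On a stratum with one boundary node and stable base, the boundary orientation (outward normal first) is $dx\wedge\mathfrak o_{\rm base}$. Here $x$ is the position of the illegal half-node along the oriented boundary.

### The integrals

The *core* of a stable graded surface is the union of the components of its normalization that contain some $z_i$. It remembers the $z_i$, the unlabelled punctures, the spin structure and the lifting. In particular, it forgets the illegal half-nodes.

Let $\mathbb L_i$ be the cotangent line at $z_i$. For $a_1+\dots+a_l=n$ put $E=\bigoplus_i\mathbb L_i^{\oplus a_i}$. Let $s=\bigoplus s_{ij}$ be a nowhere vanishing special canonical multisection of $E$ over $\partial\overline{\mathcal M}$. *Special canonical* means that the value of $s_{ij}$ depends only on the component of the core containing $z_i$. Define
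$$I_a=\int_{\overline{\mathcal M}}e(E,s)=2^{\frac{g+k-1}2}\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^k\rangle^o_g .$$
This is the weighted number of zeros of a generic extension of $s$.

### Graphs

A connected *trivalent graph* is a graph embedded in a surface with boundary, containing the boundary, whose complement is a union of discs. These discs are the *faces*, and each contains one $z_i$. The boundary marked points are bivalent vertices, and all other vertices are trivalent. We also allow the *ghost*: a disc with three boundary marked points, regarded as having no faces and no edges. From now on, "marked point" means boundary marked point.

A trivalent graph $G$ may be disconnected. It is *odd* if every boundary circle has an odd number of marked points. Let $V(G)$ be the number of interior vertices, and put
$$\kappa(G)=\tfrac12\sum_{\text{components}}(g+b-1).$$

A *nodal graph* $\Gamma$ consists of a trivalent graph $G$, its base, and an ordered list of $m_e\ge0$ marked points of $G$ for each boundary edge $e$. No point is listed twice. The unlisted marked points are labelled $1,\dots,k$ and the faces $1,\dots,l$. Attaching the listed points along their edges, in order, must give a connected nodal surface of genus $g$.

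We call $\Gamma$ *odd* if $G$ is. These are the odd critical nodal ribbon graphs of [T], the listed points being the legal sides of the nodes. Write $\mathrm{Cat}_m=\frac1{m+1}\binom{2m}m$.

**Theorem (Tessler).**
$$\sum_{a}I_a\prod_{i=1}^l\frac{2^{a_i}(2a_i-1)!!}{\lambda_i^{2a_i+1}}
=\sum_{\Gamma\text{ odd}}\frac{2^{V(G)+2\kappa(G)}}{|\mathrm{Aut}\,\Gamma|}\prod_{e}\lambda(e).$$
*Here $\lambda(e)=1/(\lambda_i+\lambda_j)$ for an interior edge between faces $i$ and $j$, and $\lambda(e)=\mathrm{Cat}_{m_e}\lambda_i^{-2m_e-1}$ for a boundary edge of face $i$.*

For $n=0$ this is (O1). For $l=0$ and $n>0$ both sums are empty. So assume $n,l\ge1$.

## 3. Strebel coordinates

We use the following classical facts about closed curves [Str, K, L, Z]. Give the marked points of a stable curve perimeters $p_i\ge0$, not all zero.

- **(S1)** Each component of the normalization with a point of positive perimeter has a unique Strebel differential with these perimeters and at most simple poles at the other special points. It presents the component as half-infinite cylinders glued to a metric ribbon graph, which has those other points among its vertices. For smooth curves this identifies the moduli space with the space of metric ribbon graphs, as topological orbifolds.
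- **(S2)** The differential varies continuously over the Deligne–Mumford space. If smooth curves with a fixed graph converge, and their edge lengths tend to $\ell$, then the graph of the limit is obtained by collapsing the edges with $\ell_e=0$.
- **(S3)** Vertical trajectories identify the boundary polygon of face $i$ with the circle of directions at $z_i$, continuously over the Deligne–Mumford space.

Apply this to the double, with perimeter $p_i>0$ at $z_i$ and $\bar z_i$, and $0$ elsewhere. By uniqueness the differential is symmetric. The faces of $z_i$ and $\bar z_i$ are disjoint and are exchanged, so the boundary lies in the graph. At least two trajectories leave each boundary point, so it is not a pole. Thus forgetting a boundary point does not change the differential.

For a trivalent graph $G$ we use the following notation.

- $\Delta_G$ is the polytope of edge lengths $\ell_e\ge0$ with perimeters $p$.
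- $T_G$ is the kernel of the perimeter map $\ell\mapsto p$. Each component contributes $3g-3+k+2l$ to its dimension.
- $\mu_G$ is the density on $T_G$ with $\mu_G\prod dp_i=\prod d\ell_e$. The perimeter map is onto, because each non-ghost component has a boundary edge.
- $Z(G)$ is the set of gradings of the surface of $G$.

The cells $(\operatorname{int}\Delta_G\times Z(G))/\mathrm{Aut}\,G$, for connected labelled $G$, form a dense open subset of $\overline{\mathcal M}$. Each $\zeta\in Z(G)$ orients $T_G$, independently of $p$ by continuity. Let $\mathrm{vol}_\zeta$ be the positive top form of absolute value $\mu_G$.

An edge that bounds a face by itself has fixed length. For any other edge $e$, put $W=T_G\cap\{\ell_e=0\}$. For a top form $\Omega$ on $T_G$ put
$$\delta_e\Omega=(\iota_\nu\Omega)|_W,\qquad\text{where }\nu\in T_G,\quad d\ell_e(\nu)=-1.$$
This does not depend on $\nu$, and it determines $\Omega$. Such an edge is of one of three kinds.

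**Bridges.** A bridge is an interior edge with both ends on the boundary, or a boundary edge joining two distinct marked points. Collapsing it creates one boundary node. For a boundary bridge, the two marked points move onto a new ghost.

A *side* $h$ of a bridge is an occurrence of it in the boundary of a face. Interior bridges have two sides and boundary bridges have one. Each side collapses to a half-node. Let $h^-$ and $h^+$ be the boundary edges before and after $h$, counterclockwise in its face, and put $x_h=\ell_{h^-}$.

Let $G/h$ be the base obtained when $h$ is illegal. In it, $h^-$ and $h^+$ merge into one edge. Lemma 1 and (O2) give
$$Z(G)=\bigsqcup_hZ(G/h),\qquad \delta_e\mathrm{vol}_\zeta=dx_h\wedge\mathrm{vol}_{\zeta'}\tag{1}$$
when $\zeta$ corresponds to $\zeta'\in Z(G/h)$.

**Loops.** These are boundary circles consisting of one edge and one trivalent vertex. Collapsing one contracts the circle.

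**Flippable edges.** In all other cases, collapsing $e$ gives the graph of a smooth marked surface with one exceptional vertex. This is a four-valent vertex, interior or on the boundary, or a trivalent marked point. It has exactly one other expansion $(G',e')$, the *flip* of $(G,e)$. Gradings continue across the wall, and the two cells lie on opposite sides of it. Hence
$$Z(G)\cong Z(G'),\qquad\delta_e\mathrm{vol}_\zeta=-\delta_{e'}\mathrm{vol}_{\zeta'}.\tag{2}$$

## 4. The sum over gradings

Let $\phi_1,\dots,\phi_R$ be the positions of the corners of face $i$, measured counterclockwise, and put $\phi_{R+1}=\phi_1+p_i$. Kontsevich's form on $T_G$ is
$$\omega_G=\sum_{\text{faces}}\ \sum_j d\phi_j\wedge d\phi_{j+1}.\tag{3}$$
Adding one function to all the $\phi_j$ of a face does not change it, so the choice of origins is immaterial.

Call $G$ *admissible* if $g+k$ is odd on each component. Odd graphs and graphs with a grading are admissible. For admissible $G$, write $\dim T_G=2r$ and $\Omega_G=\omega_G^r/r!$.

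**Proposition 2.** *For admissible $G$,*
$$\Omega_G=2^{V(G)}\sum_{\zeta\in Z(G)}\mathrm{vol}_\zeta,\qquad
|\Omega_G|=\begin{cases}2^{V(G)+\kappa(G)}\mu_G&G\text{ odd},\\0&\text{otherwise.}\end{cases}$$

*Proof.* Contracting (3) with $\partial/\partial\phi_j$ gives the sum of $d\ell$ over the two sides at that corner. For a boundary vertex $v$, let $v^-,v^+$ be the incoming and outgoing boundary edges, and $v^\circ$ the interior edge, if there is one. Slide the corner at a marked point forwards, or slide the two corners at a trivalent vertex into $v^\circ$. This gives vectors $\xi_v\in T_G$ with
$$\begin{aligned}
v\text{ bivalent:}&\quad\xi_v=\partial_{v^-}-\partial_{v^+},&\quad\iota_{\xi_v}\omega_G&=d\ell_{v^-}+d\ell_{v^+},\\
v\text{ trivalent:}&\quad\xi_v=\partial_{v^-}-\partial_{v^\circ}+\partial_{v^+},&\quad\iota_{\xi_v}\omega_G&=d\ell_{v^-}-d\ell_{v^+}.
\end{aligned}\tag{4}$$

We induct on the number of edges, and then on $V(G)$. Both claims are multiplicative over components, so let $G$ be connected. The case $r=0$ is (O1). For $r>0$ we choose an edge $e$ below, and put $\Theta=(\omega_G|_W)^{r-1}/(r-1)!$. Then $\delta_e\Omega_G=\iota_\nu\omega_G\wedge\Theta$ on $W$.

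*Case $V(G)>0$.* Choose an edge $e$ from a boundary vertex $v$ to an interior vertex. Its flip $e'$ is a boundary edge from $u$ to $w$, with $u^-=v^-$ and $w^+=v^+$. The forms $\omega_G$ and $\omega_{G'}$ agree on $W$. Take $\nu=\xi_v$ for $G$, and $\nu=-\xi_u$ or $\nu=-\xi_w$ for $G'$. By (4),
$$\delta_e\Omega_G=(d\ell_{v^-}-d\ell_{v^+})\wedge\Theta,\qquad
\delta_{e'}\Omega_{G'}=-d\ell_{v^-}\wedge\Theta=d\ell_{v^+}\wedge\Theta .$$
So $\delta_e\Omega_G=-2\,\delta_{e'}\Omega_{G'}$. Since $V(G')=V(G)-1$, both claims follow from (2) and induction.

*Case $V(G)=0$.* Every interior edge is a bridge. If there is none, then $G$ is a disc with one face and $k\ge3$, and every edge is a bridge. Choose a bridge $e$.

Now $W=T_{\check G}$, where $\check G$ is the normalized collapsed graph, with both half-nodes kept as bivalent vertices. Also $\omega_G|_W=\omega_{\check G}$. Since $\dim W=2r-1$, we have $\omega_{\check G}^r=0$, and so $\iota_\xi\omega_{\check G}\wedge\Theta=0$ for all $\xi\in W$. By (4) for $\check G$,
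$$d\ell_{v^+}\wedge\Theta=\begin{cases}-d\ell_{v^-}\wedge\Theta&v\text{ bivalent in }\check G,\\ \phantom{-}d\ell_{v^-}\wedge\Theta&v\text{ trivalent in }\check G.\end{cases}\tag{5}$$

Take $\nu=\xi_v$, where $v$ is the initial vertex of a side of $e$. Use (4), and if $e$ has a second side, apply (5) at its half-node. We get
$$\delta_e\Omega_G=\sum_{h\text{ a side of }e}dx_h\wedge\Theta.\tag{6}$$

If $G/h$ is admissible, then (3) gives $\omega_{\check G}=\omega_{G/h}+dx_h\wedge d\ell_{h^+}$. Hence
$$dx_h\wedge\Theta=dx_h\wedge\Omega_{G/h}.$$

If $G/h$ is not admissible, then $Z(G/h)$ is empty and $e$ separates the surface. The component of $\check G$ not containing $h$ then contributes an odd-dimensional summand to $W$. The form $dx_h\wedge\Theta$ has even degree along that summand, so it vanishes.

Comparing (6) with (1) now proves the first claim by induction. For the second there are three cases.

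- *The bridge is a boundary edge.* There is one term. The graph $G/h$ is odd iff $G$ is, and $\kappa$ is unchanged.
- *The bridge is interior, with both ends on one circle.* That circle splits in two, and the choice of $h$ decides which part receives the new marked point. If $G$ is odd, exactly one $G/h$ is odd. Otherwise neither is. Again $\kappa$ is unchanged.
- *The bridge joins two circles, with $k'$ and $k''$ marked points.* They merge into a circle with $k'+k''+1$ marked points, and $\kappa$ drops by 1. Name the sides $h,\bar h$ so that the boundary of $\check G$ from $h^-$ to $\bar h^-$ passes one half-node and $k'$ marked points. By (5), the sum (6) is $(1+(-1)^{k'+1})\,dx_h\wedge\Omega_{G/h}$. This is nonzero iff $k'$ is odd and $G/h$ is odd, that is, iff $G$ is odd. The factor is then 2. ∎

Write $\mathrm{vol}_\zeta=\epsilon_\zeta\mathrm{vol}$ with $\epsilon_\zeta=\pm1$, and put $c=\sum\epsilon_\zeta$. Then $\Omega_G=2^{V(G)}c\,\mathrm{vol}$, so
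$$\sum_{\zeta\in Z(G)}\frac{\Omega_G}{\mathrm{vol}_\zeta}=2^{V(G)}c^2=\begin{cases}2^{V(G)+2\kappa(G)}&G\text{ odd},\\0&\text{otherwise.}\end{cases}\tag{7}$$

We need one more sign.

**Lemma 3.** *Let $f$ be a loop, and let $\zeta^*$ be $\zeta$ with the lifting reversed on $f$. Then $\mathrm{vol}_{\zeta^*}=-\mathrm{vol}_\zeta$.*

*Proof.* We may assume $G$ is connected. It has another boundary circle, because the number of circles with an even number of marked points is even. While $V(G)>0$, flip an edge joining an interior vertex to a circle other than $f$. By (2) this preserves $\mathrm{vol}_{\zeta^*}/\mathrm{vol}_\zeta$. So we may assume that the edge $e$ attached to $f$ is a bridge.

Name its sides so that $h^+=f=\bar h^-$. Reversing the lifting on $f$ exchanges the legal and illegal half-nodes. The two graded bases are identified by sliding the legal point along $f$. Let $\mathrm{vol}'$ be their volume form.

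The two projections from $W$ to the base agree where $\ell_f=0$. So the form $dx_{\bar h}\wedge\mathrm{vol}'=d\ell_f\wedge\mathrm{vol}'$ is the same for both projections. Use the projection to $G/h$. There $x_h+x_{\bar h}$ is the length of an edge, so $(dx_h+dx_{\bar h})\wedge\mathrm{vol}'=0$. Now apply (1). ∎

## 5. The boundary condition in Strebel coordinates

We replace $s$ by a single-valued section that is smooth in the edge lengths.

Fix $p_1,\dots,p_l>0$, linearly independent over $\mathbb Q$. If a set of edges supports a metric with perimeters $p$, then the perimeter map restricted to those edges is onto. Hence every nonempty polytope of metrics is simple, of dimension $\#\text{edges}-l$, and on the interior of each facet exactly one edge has length zero.

Consider abstract cores: disjoint unions of stable smooth surfaces, closed or not, each containing some of $z_1,\dots,z_l$, with punctures, a spin structure off the punctures, and a lifting. Let $Y$ be the set of isomorphism classes of those whose Strebel graph has at most $2n+l$ edges. Here punctures and jumps count as vertices. There are finitely many combinatorial types $H$, spin data included, and each has a polytope of metrics $\Delta_H$.

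A boundary point of $\Delta_H$ also defines a core. Delete the closed edges of length zero and fill each resulting end with a point. A new interior point is a puncture unless it replaces a tree without punctures. Restrict the spin structure and the lifting. Finally, erase the bivalent vertices that are neither punctures nor jumps.

This operation can be done in stages, and it maps each facet of $\Delta_H$ affinely to a polytope with fewer edges. Attaching the spaces $\Delta_H/\mathrm{Aut}\,H$ in turn makes $Y$ a compact metrizable space.

The map $\rho:\overline{\mathcal M}\to Y$ taking a surface to its core is continuous. Indeed, it suffices to test convergent sequences from the dense trivalent cells. A subsequence stays in one cell and has convergent edge lengths. By (S2), and continuity of the spin data away from the nodes, the core of its limit is the one just described.

Let $N$ be divisible by all $|\mathrm{Aut}\,H|$. Stabilizers act trivially on the $N$-th power of the $i$-th polygon bundle, so that power defines a Hermitian line bundle $\mathcal L_i$ on $Y$. Orient the polygons clockwise. Then (S3) gives $\rho^*\mathcal L_i\cong\mathbb L_i^{\otimes N}$. Put $\mathcal E=\bigoplus\mathcal L_i^{\oplus a_i}$.

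Over $\Delta_H$, any corner of face $i$ trivializes $\mathcal L_i$. Call a section over $Y$ *smooth* if it is smooth on every closed $\Delta_H$ in these trivializations.

**Lemma 4.** *For suitable $N$ there is a smooth section $t$ of $\mathcal E$, transverse to zero and without zeros on cells of dimension less than $2n$, such that*
$$N^nI_a=\sum_{G}\frac1{|\mathrm{Aut}\,G|}\sum_{\zeta\in Z(G)}\#\{t=0\text{ on }(\Delta_G,\zeta)\}.\tag{8}$$
*Here $G$ runs over nodal graphs without nodes, and zeros are counted with signs.*

*Proof.* Extend the $s_{ij}$ generically over $\overline{\mathcal M}$. If $s_{ij}$ has local branches $s_\beta$ with weights $w_\beta$, put
$$\hat s_{ij}=\prod_\beta s_\beta^{Nw_\beta}.$$
For sufficiently divisible $N$ this is a single-valued section of $\mathbb L_i^{\otimes N}$. The sum $\hat s=\bigoplus\hat s_{ij}$ vanishes exactly where some branch of $s$ does. Local degree is additive under products in each complex coordinate, so $\hat s$ has relative Euler number $N^nI_a$.

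On $\partial\overline{\mathcal M}$, the zero set and the direction of $\hat s_{ij}$ depend only on the core. They therefore descend to the closed set $\rho(\partial\overline{\mathcal M})$. Multiply the direction by a continuous nonnegative function with that zero set. This gives a continuous section of $\mathcal L_i$ on $\rho(\partial\overline{\mathcal M})$, and the relative Euler number is unchanged. Extend it continuously to $Y$.

Smooth sections are uniformly dense among continuous ones. To see this, construct an approximation cell by cell. On $\partial\Delta_H$ it is already defined and smooth on each facet. As $\Delta_H$ is simple, it extends smoothly to a neighbourhood of the boundary. Blend this extension with a smooth approximation in the interior, and average over $\mathrm{Aut}\,H$.

In particular, finitely many smooth sections span every fibre. By Sard's theorem we can choose a smooth approximation $t$ that is transverse to zero on every open cell. It has no zeros on cells of dimension less than $2n$. If the approximation is close enough, $\rho^*t$ still has relative Euler number $N^nI_a$. Its zeros lie in the open trivalent cells, which gives (8). ∎

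## 6. Zigzags and the proof of the theorem

Let $\Gamma$ be a nodal graph, not necessarily odd, with base $G$ and $m=\sum m_e$ nodes. Then $\dim T_G=2n-2m$.

Define a polytope $P_\Gamma$, empty or of dimension $2n$, as follows. A point consists of a metric $\ell\in\Delta_G$ and, for each boundary edge $e$, numbers $x_j=x_j^e$ and $y_j=y_j^e$ with
$$0=y_0\le y_1\le\dots\le y_{m_e},\qquad x_1\le\dots\le x_{m_e}\le x_{m_e+1}=\ell_e,\qquad y_j\le x_j\quad(1\le j\le m_e).\tag{9}$$
For fixed $\ell_e$ this is an order polytope [St]. The total orders compatible with (9) are the ballot sequences of length $2m_e$, so its volume is
$$\mathrm{Cat}_{m_e}\frac{\ell_e^{2m_e}}{(2m_e)!}.\tag{10}$$

Given $\zeta\in Z(G)$, orient $P_\Gamma$ by $\mathrm{vol}_\zeta\wedge\prod dx_j\wedge dy_j$ and call the result $P_{\Gamma,\zeta}$. Pull back $\mathcal E$ and $t$ along the map $P_{\Gamma,\zeta}\to\Delta_G\to Y$, which discards the ghosts.

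### The connection

Go around face $i$, but traverse each boundary edge along the zigzag
$$0\to x_1\to y_1\to x_2\to y_2\to\dots\to y_{m_e}\to\ell_e .$$
Let $\phi_1,\dots,\phi_R$ be the positions of the successive corners and turning points, measured counterclockwise from a variable point $q$ of the polygon. Put $\phi_{R+1}=\phi_1+p_i$, and define
$$\alpha_i=\frac1{2p_i^2}\sum_j(\phi_{j+1}-\phi_j)\,d(\phi_j+\phi_{j+1}),\qquad
\tilde\omega_i=\sum_jd\phi_j\wedge d\phi_{j+1}.$$

The form $\alpha_i$ is rotation invariant, has integral 1 as $q$ goes once around clockwise, and satisfies $d\alpha_i=-\tilde\omega_i/p_i^2$. It therefore defines a unitary connection on $\mathcal L_i$ with Chern form $N\tilde\omega_i/p_i^2$. This is Kontsevich's connection in a symmetric gauge. Its key property can be read from the formula:

> **(∗)** A step of length zero contributes nothing to $\alpha_i$. Neither does a step followed by its reverse.

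We use Chern's transgression [C; MQ, §7]. A Hermitian bundle of rank $n$ with a unitary connection $\nabla$ has a $(2n-1)$-form $\Phi$ off its zero section with three properties: it is natural under pullback, it has integral 1 on each fibre sphere, and $d\Phi=-c_n(\nabla)$. We need no formula for $\Phi$.

By Lemma 4, $t$ has no zeros on $\partial P_{\Gamma,\zeta}$, and no zeros at all on $P_{\Gamma,\zeta}$ if $m>0$. Stokes' theorem gives
$$\#\{t=0\text{ on }P_{\Gamma,\zeta}\}=N^n\int_{P_{\Gamma,\zeta}}\prod_i\Big(\frac{\tilde\omega_i}{p_i^2}\Big)^{a_i}+\int_{\partial P_{\Gamma,\zeta}}t^*\Phi.\tag{11}$$

**Proposition 5.** $\displaystyle\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{\zeta\in Z(G)}\int_{\partial P_{\Gamma,\zeta}}t^*\Phi=0$.

*Proof.* A facet is given by one equality in (9), or by $\ell_e=0$ for an edge carrying no listed points. For an edge with $m_e>0$, the locus $\ell_e=0$ has codimension at least three.

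*Facets $y_{j-1}=y_j$ and $x_j=x_{j+1}$.* On the first, the path $y_{j-1}\to x_j\to y_j$ is a step followed by its reverse. By (∗), the connection does not involve $x_j$. Neither do the bundle and $t$. So the $(2n-1)$-form $t^*\Phi$ is pulled back from a polytope of dimension $2n-2$, and it vanishes. On the second facet the same argument applies with $y_j$ in place of $x_j$.

We now pair the remaining facets. Paired facets will have the same map to $Y$ and the same paths around the faces, up to steps of length zero. By (∗) they carry the same form $t^*\Phi$. They will have opposite orientations.

*Facets $\ell_e=0$ with $e$ flippable.* Pair with the flip, keeping all lists. The orientations are opposite by (2).

*Facets $\ell_e=0$ with $e$ a loop.* Pair $\zeta$ with $\zeta^*$. The core does not see the lifting on a contracted circle. The orientations are opposite by Lemma 3.

*Facets $\ell_e=0$ with $e$ a bridge, and facets $x_j=y_j$.* Let $h$ be the illegal side of $e$ for $\zeta$. Form a nodal graph $\Gamma'$ with base $G/h$ and the grading $\zeta'$ of (1). The list on the merged edge is the list of $h^-$, then the new legal point, then the list of $h^+$. Say the new point is the $j$-th entry.

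Put $x_j=y_j=x_h$, and shift the zigzag coordinates of $h^+$ by $x_h$. When $x_j=y_j$, the inequalities (9) split into those for one zigzag on $[0,x_j]$ and another on the rest of the edge. So the facet $\ell_e=0$ of $P_{\Gamma,\zeta}$ is identified with the facet $x_j=y_j$ of $P_{\Gamma',\zeta'}$.

Every facet $x_j=y_j$ arises exactly once. To invert the construction, open the corresponding node into a boundary bridge if its legal point is on a ghost, and into an interior bridge otherwise. Lemma 1 recovers the grading.

Omit the factors $dx\wedge dy$ common to both facets. By (1), the bridge facet is oriented by $dx_h\wedge\mathrm{vol}_{\zeta'}$. On the other facet $\partial/\partial y_j$ points outwards, so the orientation is $-dx_j\wedge\mathrm{vol}_{\zeta'}$. These are opposite.

Finally, the sum in the statement is a sum over isomorphism classes of triples $(\Gamma,\zeta,\text{facet})$, each weighted by the inverse order of its automorphism group. All three pairings are invertible and commute with isomorphisms, so paired triples have equal weights. ∎

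### End of the proof

Sum (11) over $\Gamma$ and $\zeta$ with weights $1/|\mathrm{Aut}\,\Gamma|$. By (8) and Proposition 5,
$$I_a\prod_ip_i^{2a_i}=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_\zeta\int_{P_{\Gamma,\zeta}}\prod_i\tilde\omega_i^{a_i}.\tag{12}$$
In particular, $I_a$ does not depend on $s$.

Expanding along each zigzag gives
$$\tilde\omega:=\sum_i\tilde\omega_i=\omega_G+\sum_e\sum_{j=1}^{m_e}d(x^e_j-x^e_{j+1})\wedge dy^e_j .$$
Each $dy_j^e$ occurs in only one term, and $\Omega_G$ has top degree in the edge lengths. Hence
$$\frac{\tilde\omega^n}{n!}=\Omega_G\wedge\prod_{e,j}dx^e_j\wedge dy^e_j .$$

Divide (12) by $\prod a_i!$ and sum over $a$. By (7) and (10),
$$\sum_aI_a\prod_i\frac{p_i^{2a_i}}{a_i!}
=\sum_{\Gamma\text{ odd}}\frac{2^{V(G)+2\kappa(G)}}{|\mathrm{Aut}\,\Gamma|}\int_{\Delta_G}\ \prod_{e\text{ boundary}}\mathrm{Cat}_{m_e}\frac{\ell_e^{2m_e}}{(2m_e)!}\ \mu_G .$$

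This holds for almost every $p$. Multiply by $e^{-\sum\lambda_ip_i}$ and integrate over $p\in\mathbb R_{>0}^l$. On the left, $p^{2a}/a!$ becomes $2^a(2a-1)!!/\lambda^{2a+1}$. On the right, $\mu_G\prod dp_i=\prod d\ell_e$, so the integral factors over the edges. An interior edge gives $1/(\lambda_i+\lambda_j)$, and a boundary edge gives $\mathrm{Cat}_{m_e}\lambda_i^{-2m_e-1}$. This proves the theorem. ∎

## Appendix. The orientation exists

The proof above uses only the defining rules (O1) and (O2). That they can be satisfied is due to Solomon and Tessler, and is proved in [T, §5] with Kasteleyn orientations. Here is an independent proof.

**Proposition 6.** *There is a unique system of orientations satisfying (O1) and (O2).*

*Proof.* Induct on the dimension. Strata with interior nodes have codimension two, so it suffices to orient the smooth locus. Fix a connected stable graded topological surface whose Teichmüller space $\mathcal T$ has positive dimension.

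Consider isotopy classes of arcs with ends on the boundary whose pinching gives a stable surface. Each adds a connected boundary face to $\mathcal T$. By parity, the base is stable unless the arc cuts off an annulus with no marked points of either kind. Call such arcs *bad*, and the others *good*.

By (O2), each good arc prescribes an orientation of $\mathcal T$. We show that these all agree. The common orientation is then invariant under isomorphisms of graded surfaces, which proves the proposition.

Arcs exist, and any two are joined by a chain of successively disjoint arcs. Indeed, by Hatcher's theorem [H] the arc complex is contractible, except for a disc with at most one interior point, where it is a sphere of dimension $\dim\mathcal T-1\ge1$. To match his setting, remove discs around the $z_i$, put one vertex in each boundary interval between marked points, and collapse each unmarked boundary circle to a vertex.

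In such a chain, replace each bad arc by the unique arc crossing its annulus. That arc is good, and it is disjoint from or equal to every other arc disjoint from the bad one. So it suffices to compare two disjoint good arcs.

Let $t_1,t_2\ge0$ be their gluing parameters, and let $x_1,x_2$ be the positions of their illegal half-nodes. Pinch both arcs and forget both illegal half-nodes. By parity there are three cases.

*The result is stable.* Let $\mathfrak o$ be its orientation. Applying (O2) twice, either arc prescribes
$$(-dt_1\wedge dx_1)\wedge(-dt_2\wedge dx_2)\wedge\mathfrak o .$$

*A disc component carries only the two illegal half-nodes and one legal point $u$.* As both arcs are good, $u$ is an original marked point. Number the arcs so that the cyclic order is $x_1,u,x_2$. Up to labels, the base of either arc is the surface left after removing this disc. Let $\mathfrak o$ be its orientation.

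On the face $t_1=0$, the point $x_1$ moves backwards from $u$ as $t_2$ grows. On the face $t_2=0$, the point $x_2$ moves forwards from $u$ as $t_1$ grows. The two prescriptions are $-dt_1\wedge(-dt_2)\wedge\mathfrak o$ and $-dt_2\wedge dt_1\wedge\mathfrak o$, which are equal.

*An annulus component carries only the two illegal half-nodes.* Take a third arc crossing this annulus. It is good and disjoint from both arcs, and it stays nonseparating after either is pinched. Its two half-nodes then lie on one component, so the previous cases compare it with each of the two arcs. ∎
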